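\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\def\inn{{inn}}
\def\out{{out}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{Hyperbolicity and Ergodicity in Resonant Annular Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the billiard between the unit circle and an inner circle of radius $r$, whose centers are at distance $\delta$. We exhibit countably many segments of parameters for which the billiard map has nonzero Lyapunov exponents and is Bernoulli on the whole complement of the whispering gallery. The segments accumulate every point $(\delta,0)$ with $(1+\pi^2)^{-1/2}\le\delta\le 1$. These tables have analytic boundary, and their phase space consists of an integrable region and one chaotic component, both of positive measure. This answers a question of Batista, Dias Carneiro and Oliffson Kamphorst, and strengthens their theorem on asymptotically dense horseshoes.
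\end{abstract}

\section{Introduction}

A billiard describes a point which travels along straight lines in a planar table and is reflected elastically at the boundary. The circular table is integrable, whereas Sinai's dispersing tables \cite{sinai} and Bunimovich's stadium \cite{buni} are hyperbolic and ergodic. Most tables are expected to show regular and chaotic motion together. It is usually hard to prove that the chaotic part has positive measure. Bunimovich's mushrooms \cite{mush} are the best known examples where this can be done, and they are designed for the purpose by joining arcs and segments.

This work concerns the annular billiard of Sait\^o et al.\ \cite{saito}. Its table lies between the unit circle and a circular {\em obstacle} of radius $r$, centered at distance $\delta$ from the origin. The parameters range over $\Omega=\{(\delta,r):\delta\ge0,\ r>0,\ \delta+r<1\}$. The billiard map $T=T_{\delta,r}$ acts on the union $M=M_\out\cup M_\inn$ of the collisions with the outer circle and with the obstacle, and it preserves the Liouville measure $\mu$. Trajectories whose chords are farther than $\delta+r$ from the origin never meet the obstacle. They fill the {\em whispering gallery} $M_w\subset M_\out$, which is foliated by invariant circles. The rest of the dynamics is encoded by the first return map $G=G_{\delta,r}:M_\inn\to M_\inn$.

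The experiments in \cite{saito} suggest that $G$ approaches ergodicity as $(\delta,r)\to(1,0)$. The defocusing mechanism does not apply to this table, however, and the rigorous results on chaos have been topological. Foltin \cite{foltin} and Chen \cite{chen} obtained positive topological entropy for generic convex tables with a small obstacle. For the annulus itself, the closest work is that of Batista, Dias Carneiro and Oliffson Kamphorst \cite{bdk}. They found a cone field which $G$ preserves on part of $M_\inn$. From it they built, on an open set of parameters accumulating $(1,0)$, horseshoes which become dense as $(\delta,r)\to(1,0)$. They also found homoclinic tangencies and elliptical islands for parameters accumulating the same point; other islands had been found by Dettmann and Fain \cite{dettmann}. Horseshoes have zero measure, and it is asked in \cite{bdk} whether the chaotic region has positive measure for any parameter at all.

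Questions of this kind have recently been answered for two related systems. Fan and Hasselblatt \cite{lemon} obtained the Bernoulli property for asymmetric lemon billiards, and the preprints \cite{openai,slij} establish positive metric entropy for the standard map with large parameter. We use neither result, and we know of no earlier answer for the annulus.

We will show that for suitable parameters the chaotic region has {\em full} measure in $M_\inn$. Put $\bar\delta=(1+\pi^2)^{-1/2}\approx0.303$. A number $\delta_*=\cos\pi\vartheta\in(\bar\delta,1)$, with $0<\vartheta<1/2$, is called {\em admissible} if it is transcendental and the continued fraction $\vartheta=[0;a_1,a_2,\dots]$ satisfies
\begin{equation}\label{eq:cf}
a_l=1\ \text{ for all large odd }l,\qquad a_l\ge2\ \text{ for all large even }l.
\end{equation}
Every interval contains uncountably many $\vartheta$ satisfying \eqref{eq:cf}, so the admissible numbers are dense in $(\bar\delta,1)$. By the Gelfond--Schneider theorem, $\vartheta=(5-\sqrt3)/11=[0;3,2,1,2,1,\dots]$ gives an example. To each convergent $k/N=[0;a_1,\dots,a_l]$ of even order $l$ we associate the segment
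\begin{equation}\label{eq:segment}
I_{k/N}=\Big\{(\delta,r):\ \delta+r=\cos\frac{\pi k}{N},\quad
r=\frac{L\,\sin^2(\pi k/N)}{4N^2\cos(\pi k/N)},\quad \frac35\le L\le\frac34\Big\}.
\end{equation}
These segments converge to $(\delta_*,0)$. The first equation is a resonance condition: it makes the boundary of the whispering gallery periodic.

\begin{mtheorem}\label{thmA}
For every admissible $\delta_*$ there is $N_0$ such that the following holds for all convergents $k/N$ of even order with $N\ge N_0$ and all $(\delta,r)\in I_{k/N}$. The Lyapunov exponents of $T_{\delta,r}$ are nonzero at $\mu$-almost every point of $M\setminus M_w$, and so its metric entropy is positive. Every periodic orbit which hits the obstacle, and is never tangent to it, is hyperbolic.
\end{mtheorem}

The proof uses the cone field of \cite{bdk}. The obstruction to its invariance is the vanishing of one entry of the tangent map. This happens mainly near the boundary of the whispering gallery, a zone which is discarded in \cite{bdk}. We show that on $I_{k/N}$ the obstruction disappears: a path along which the entry would vanish either misses the obstacle or is intercepted by it earlier. The only exceptions are two tangent periodic orbits, and near them the signs are favorable.

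Our second result says that the chaotic region does not split.

\begin{mtheorem}\label{thmB}
If $N_0$ is large enough then, for the parameters of Theorem~\ref{thmA}, the restriction of $T_{\delta,r}$ to $M\setminus M_w$ is Bernoulli with respect to the normalized measure $\mu$. In particular $G_{\delta,r}$ is ergodic.
\end{mtheorem}

We view the billiard as a linked twist map and follow the strategy of Burton and Easton \cite{burton} and Przytycki \cite{przy}, letting unstable curves grow until they have to cross stable ones. The two tangent orbits make the expansion non-uniform. We deal with them through the continuity of the map on the space of lines.

Let $\mathcal I$ be the union of the segments in Theorem~\ref{thmB} over all admissible $\delta_*$. Its closure contains $[\bar\delta,1]\times\{0\}$. By a horseshoe we mean a transitive, locally maximal hyperbolic Cantor set which avoids the singularities.

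\begin{mtheorem}\label{thmC}
For each $(\delta,r)\in\mathcal I$ and each $\epsilon>0$, the map $G_{\delta,r}$ has a horseshoe which is $\epsilon$-dense in $M_\inn$. Moreover, given any continuous function $\epsilon:\Omega\to(0,\infty)$, there is an open set $\Omega_1\supset\mathcal I$ such that $G_{\delta,r}$ has an $\epsilon(\delta,r)$-dense horseshoe for all $(\delta,r)\in\Omega_1$.
\end{mtheorem}

Taking $\epsilon(\delta,r)=r$, say, we obtain asymptotically dense horseshoes as in \cite[Theorem~1]{bdk}, with the point $(1,0)$ replaced by the interval $[\bar\delta,1]\times\{0\}$ and with a prescribed rate.

Some questions remain. The set $\mathcal I$ is a countable union of segments and has zero area. The islands of \cite{bdk,dettmann} show that Theorem~\ref{thmB} cannot hold for all parameters near $(1,0)$, but we do not know whether the metric entropy is positive on an open set. Eccentricities below $\bar\delta$ are not covered. Finally, $N_0$ comes from a compactness argument and we do not estimate it.

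The paper is organized as follows. Section~\ref{sec:prelim} describes the billiard on the space of lines. Section~\ref{sec:res} contains the main estimate, and Section~\ref{sec:cones} derives from it the invariance of the cones and Theorem~\ref{thmA}. The growth of unstable arcs is studied in Section~\ref{sec:growth}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec:erg}.

\section{Preliminaries}\label{sec:prelim}

Place the center of the obstacle at $(\delta,0)$. An oriented line with direction $(-\sin x,\cos x)$ is determined by $x\in\mathbb R/2\pi\mathbb Z$ and by its angular momentum $p$ about the origin. Its angular momentum about the center of the obstacle is $q=p-\delta\cos x$. Let
\[
\mathbb A=\{|p|\le\delta+r\},\qquad \Sigma=\{|q|\le r\}\subset\mathbb A .
\]
The strip $\Sigma$ consists of the lines which meet the obstacle. Reflection at the outer circle preserves $p$, and reflection at the obstacle preserves $q$. They are given respectively by
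\[
F:(x,p)\mapsto(x+2\arccos p,\;p),\qquad
S:(x,q)\mapsto(x-\Theta,\;q),\quad\Theta=2\arccos(q/r).
\]
Since $\Theta\in\{0,2\pi\}$ on $\partial\Sigma$, the map $S$ extends continuously by the identity outside $\Sigma$. Hence $\Phi=S\circ F$ is a {\em homeomorphism} of $\mathbb A$.

We identify $M_\inn$ with $\Sigma$ by assigning to a collision its outgoing line. Let $\omega$ be the polar angle of the impact point on the obstacle, $\beta\in[-\frac\pi2,\frac\pi2]$ the angle of reflection, and $x^-$ the angle of the incoming line. Then
\begin{equation}\label{eq:coords}
q=r\sin\beta,\qquad\Theta=\pi-2\beta,\qquad x=\omega-\Theta/2,\qquad x^-=\omega+\Theta/2 .
\end{equation}
The symmetry $J(x,p)=(\pi-x,-p)$ commutes with $F$ and $S$, and acts on $\Sigma$ by $(\omega,\beta)\mapsto(-\omega,-\beta)$. We use it to assume $p\ge0$ when convenient. The involution $R(\omega,\beta)=(-\omega,\beta)$ satisfies $RGR=G^{-1}$.

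For $z\in\Sigma$ let $n=n(z)\ge1$ be the least integer with $F^nz\in\Sigma$. It is finite for the parameters \eqref{eq:segment}, because $F$ rotates each circle $p=\mathrm{const}$, the circles with $|p|<\delta+r$ meet $\inte\Sigma$, and the two boundary circles are periodic. For the same reason almost every point of $M\setminus M_w$ visits $M_\inn$. We have
\[
G(z)=SF^n(z)=\Phi^n(z)=T^{n+1}(z).
\]
We call the passage from $z$ to $F^nz$ a {\em flight}. The map $G$ is a local diffeomorphism at $z$ whenever $z$ and $Gz$ lie in $\inte\Sigma$.

Primes will refer to the end of a flight: $F^nz=(x',p)$, and $q',\omega',\beta'$ are the coordinates of $Gz$. Put
\[
b=\delta\sin x,\quad b'=\delta\sin x',\quad \rho=r\cos\beta,\quad\rho'=r\cos\beta',\quad\tau=\frac{2n}{\sqrt{1-p^2}} .
\]
From $dp=dq-b\,dx$, $dx'=dx-\tau\,dp$ and $dq'=dp+b'dx'$ we get
\begin{equation}\label{eq:diff}
\begin{aligned}
dx'&=(1+\tau b)\,dx-\tau\,dq,\\
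dq'&=D\,dx+(1-\tau b')\,dq,
\end{aligned}
\qquad\text{where}\quad D=b'-b+\tau bb' .
\end{equation}
Up to orientation conventions, $D/\rho'$ is the entry $a_{21}$ of the tangent map in \cite{bdk}. Flights with $D=0$ are called {\em critical}.

The {\em depth} of a line is $h=\delta+r-|p|$. It is constant during a flight. For $p\ge0$,
\begin{equation}\label{eq:depth}
h=g+\delta(1-\cos x),\qquad\text{where } g=r-q .
\end{equation}
As $0\le g\le 2r$ on $\Sigma$, every flight satisfies
\begin{equation}\label{eq:basic}
|b|,|b'|\le\sqrt{2h},\qquad \rho,\rho'\le\min\{r,\sqrt{2rh}\}.
\end{equation}
Only two points of $\Sigma$ have $h=0$. They lie on $\partial\Sigma$ and have $n=N$ and $D=0$.

We close this section with the facts we need from Pesin theory. The map $T$ satisfies the hypotheses of Katok and Strelcyn \cite[Part~V]{ks}. Therefore its Lyapunov exponents exist almost everywhere, and its entropy is the integral of the nonnegative one. If the exponents are nonzero almost everywhere on an invariant set $X$ of positive measure, then the following hold \cite{ks}.
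\begin{itemize}
\item[(P1)] Through almost every $z\in X$ there are $C^1$ curves $W^s_{loc}(z)$ and $W^u_{loc}(z)$. Their forward, respectively backward, iterates avoid the singularities and have diameters tending to zero.
\item[(P2)] These families are absolutely continuous. In particular, a null set meets $W^u_{loc}(z)$ in a set of zero length for almost every $z$. Also, if $E$ is a subset of zero length of a $C^1$ curve, the points $z$ such that $W^s_{loc}(z)$ crosses the curve transversally at a point of $E$ form a null set.
\item[(P3)] Modulo a null set, $X$ is the disjoint union of at most countably many sets $X_i$ of positive measure, which $T$ permutes in finite cycles. The first return map to each $X_i$ is a K-automorphism, and it is Bernoulli by \cite{ch,ow}.
\end{itemize}

\section{Resonant Parameters: Absence of Critical Flights}\label{sec:res}

From now on an admissible $\delta_*$ is fixed, $(\delta,r)\in I_{k/N}$, and {\em all statements are made for $N$ sufficiently large}. The letters $c,C$ denote positive constants which depend only on $\delta_*$. Put
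\[
\alpha_0=\pi k/N,\qquad K=N\cot\alpha_0,\qquad\Pi=2\pi\cot\alpha_0 .
\]
Then $K$ is of order $N$, $r$ is of order $N^{-2}$, and $2n\le\tau\le Cn$. The hypothesis $\delta_*>\bar\delta$ means that $\Pi$ converges to a number greater than $2$.

We rescale the depth and, when $p\ge0$, the angle $x\in(-\pi,\pi]$:
\[
w=\frac{2K^2h}{\cos\alpha_0},\qquad y=2K\sqrt{\frac{\delta}{\cos\alpha_0}}\;\sin\frac x2 .
\]
By \eqref{eq:segment} and \eqref{eq:depth},
\begin{equation}\label{eq:window}
w-y^2=\frac{Lg}{2r},\qquad\text{so a line is in $\Sigma$ if and only if}\quad w-L\le y^2\le w .
\end{equation}
Fix $w_0=1/100$. A flight is {\em weak} if $n=N$ and $w<w_0/4$, and {\em strong} otherwise. This section is devoted to the following estimate.

\begin{proposition}\label{prop:key}
Every flight satisfies $|D|\ge c\,nh$. Every strong flight also satisfies $|D|\ge c/N$.
\end{proposition}

For $p\ge0$ we have $F^N(x,p)=(x+f,p)$, where $f=2N(\arccos p-\alpha_0)\ge0$. So a flight satisfies
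\begin{equation}\label{eq:m}
x'-x=\frac{2\pi m}{N}+jf,\qquad\text{with}\quad j=\frac nN,\quad m=nk-iN
\end{equation}
for some integer $i$. Note that $m=0$ forces $j$ to be a positive integer. Write $\Delta=y'-y$, and let $o(1)$ denote quantities which tend to zero, uniformly in $n$, as $N\to\infty$ and $h\to0$. In this limit $x,x'\to0$ by \eqref{eq:depth}. The mean value theorem gives $Kf=(1+o(1))w$, and shows that $K(x'-x)$ and $K(\sin x'-\sin x)$ are both $(1+o(1))\Delta$. Since $\tau\delta/K=(2+o(1))j$, we obtain
\begin{align}
(1+o(1))\Delta&=\Pi m+(1+o(1))\,jw,\label{eq:s1}\\
KD/\delta&=(1+o(1))\Delta+(2+o(1))\,jyy'.\label{eq:s2}
\end{align}

We need three lemmas. The first two use the admissibility of $\delta_*$.

\begin{lemma}\label{lem:arith}
There is $n_0$, depending only on $\delta_*$, such that $mj\ge1/2$ whenever $n\ge n_0$ and $m>0$.
\end{lemma}

\begin{proof}
Let $\xi=k/N$, so that $mj=n^2(\xi-i/n)$. Suppose $0<mj<1/2$. By Legendre's theorem \cite[Theorem~184]{hw}, $i/n$ equals a convergent $k_l/N_l$ of $\xi$. It is smaller than $\xi$, so $l$ is even and $l+2$ does not exceed the order of $k/N$. If \eqref{eq:cf} holds from the index $l$ on, then $n\ge N_l$ gives
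\[
mj\ge N_l^2\Big(\xi-\frac{k_l}{N_l}\Big)\ge\frac1{a_{l+1}+1/a_{l+2}+1/a_l}\ge\frac12,
\]
a contradiction. So $l$ belongs to a fixed finite set. Then $\xi-k_l/N_l\ge k_{l+2}/N_{l+2}-k_l/N_l\ge c$, and $mj<1/2$ bounds $n$.
\end{proof}

\begin{lemma}\label{lem:loops}
For $\delta=\delta_*$ and $n\ge1$, the equations $p=\delta\cos x=\delta\cos x'$, $x'=x+2n\arccos p$ and $D=0$ have no common solution.
\end{lemma}

\begin{proof}
Suppose they have one, and write $p=\cos\alpha$. Then $b'=\pm b$. If $b'=b$, then $2n\alpha\in2\pi\mathbb Z$, and $D=\tau b^2$ gives $b=0$. So $\delta=|\cos\alpha|$ is algebraic, which is excluded.

If $b'=-b\ne0$, then $x\equiv-n\alpha \pmod \pi$, and $D=0$ gives $b=-\sin\alpha/n$. Thus $\delta^2=\cos^2\alpha+n^{-2}\sin^2\alpha$, and $n\ge2$ because $\delta<1$. The identity $p\sin x=b\cos x$ becomes
\[
(n-1)\sin(n+1)\alpha+(n+1)\sin(n-1)\alpha=0 .
\]
Hence $\cos\alpha$ is algebraic, and so is $\delta$, again a contradiction.
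\end{proof}

\begin{lemma}\label{lem:shallow}
A flight with $p>0$ and $0<w\le w_0$ satisfies $|D|\ge c\,nh$, and it is of one of two types:
\begin{itemize}
\item {\em short}: $n=N$, $x'=x+f$ and $D>0$;
\item {\em long}: $nk\equiv-1\pmod N$, $n\le CN/w$, $x'<0<x$ and $D<0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $w<L$, the circle $p=\mathrm{const}$ meets $\Sigma$ in one interval $[-\chi,\chi]$, where $K\chi=(1+o(1))\sqrt w$. Hence $0<f<\chi/5$ and $2\pi/N=\Pi/K>18\chi$. By \eqref{eq:m}, $m\le0$.

Suppose $x+f\le\chi$. Then $n\le N$, so $jf\le f$ and \eqref{eq:m} excludes $m<0$. Thus $m=0$ and $n=N$. Since $\Delta=(1+o(1))w$ and $yy'\ge-\Delta^2/4$, equation \eqref{eq:s2} gives $KD/\delta\ge w/2$. That is, $D\ge cNh$.

Suppose $x+f>\chi$. Then $x>4\chi/5$ and $m\neq0$. Take $0<n_1<N$ with $n_1k\equiv-1\pmod N$. The lines $F^{n_1+lN}z$, $l\ge0$, have angles $x-2\pi/N+(l+n_1/N)f$. These start to the left of $[-\chi,\chi]$ and increase by steps $f$, so one of them falls in the interval. Therefore $jf\le2\pi/N+2\chi$. This gives $n\le CN/w$ and excludes $m\le-2$. So $m=-1$, and then $jf\ge2\pi/N-2\chi>f$, that is, $n>N$. As $F^{n-N}z\notin\Sigma$, we have $x'-f<-\chi$, so $x'<-4\chi/5$. Hence $D\le\tau bb'\le-c\,nh$.
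\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that the first assertion fails. Then there is a sequence of parameters with $N\to\infty$, and of flights with $h>0$, such that $D/(nh)\to0$. By Lemma~\ref{lem:shallow} we may assume $p\ge0$ and $w>w_0$. We pass to subsequences freely.

\medskip\noindent{\em Step 1: $n\to\infty$ and $h\to0$.}
If $n$ were constant, a limit of the flights would contradict Lemma~\ref{lem:loops}. So $n\to\infty$. If $h$ were bounded below, then so would be $|b|$ and $|b'|$, since $b^2=\delta^2-(p-q)^2\ge\delta(h-2r)$. Then $|D|\ge2n|bb'|-2$ would contradict $D/(nh)\to0$.

Now \eqref{eq:s1} and \eqref{eq:s2} apply, and our assumption reads $KD=o(jw)$. Since $|yy'|\le w$, we get
\begin{equation}\label{eq:approx}
\Delta=-2jyy'+o(jw),\qquad \Pi m=-jw\Big(1+\frac{2yy'}{w}+o(1)\Big).
\end{equation}

\noindent{\em Step 2: $m\le0$.}
If $m>0$, then \eqref{eq:s1} and Lemma~\ref{lem:arith} give
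\[
\Delta\ge(2+o(1))\sqrt{\Pi mjw}\ge(2+o(1))\sqrt{\Pi/2}\,\sqrt w .
\]
This is impossible, because $\Delta\le2\sqrt w$ and $\lim\Pi>2$.

\medskip\noindent{\em Step 3: $w$ is bounded.}
If $w\to\infty$, then $|yy'|/w\to1$ by \eqref{eq:window}. Since $m\le0$, \eqref{eq:approx} forces $yy'/w\to1$. Then $|\Delta|\le L/|y+y'|\to0$, and the first equation in \eqref{eq:approx} gives $jw\to0$. The second says that $m$ is a nonzero integer tending to zero, which is absurd.

\medskip\noindent{\em Step 4: passing to the limit.}
We may assume that $w,y,y',L,\Pi$ converge and that $j$ converges in $[0,\infty]$. In the rest of the argument these letters denote the limits. Thus $w>0$, $\Pi>2$, $\frac35\le L\le\frac34$ and $y^2,y'^2\in[w-L,w]$. The fact that $n$ is the {\em first} return time has the following consequence:
\begin{equation}\label{eq:block}
\text{if $j>1$ and $w\le\tfrac32$, then}\quad
\begin{cases}
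y\le0\ \Longrightarrow\ w\ge L\text{ and }y\le-w/2,\\
y'\ge0\ \Longrightarrow\ w\ge L\text{ and }y'\ge w/2 .
\end{cases}
\end{equation}
Indeed, let $y\le0$. The lines $F^Nz$ are outside $\Sigma$, and their rescaled angles tend to $y+w>-\sqrt w$. We also have $y+w<\sqrt w$. This is clear if $w<1$, and for $1\le w\le\frac32$ it follows from $y\le-\sqrt{w-L}\le-\frac12$. Hence $(y+w)^2\le w-L\le y^2$, which gives the first implication. The second follows in the same way from $F^{n-N}z\notin\Sigma$.

If $j=0$, then \eqref{eq:approx} gives $m=0$ along the sequence, which forces $j\ge1$. If $j=\infty$, then \eqref{eq:approx} gives $yy'=0$, so $w\le L$, and this contradicts \eqref{eq:block}. Therefore $0<j<\infty$, the integer $m\le0$ may be taken constant, and
\begin{equation}\label{eq:limit}
\Delta=y'-y=\Pi m+jw=-2jyy' .
\end{equation}

\noindent{\em Step 5: the case $m=0$.}
Here $j$ is an integer, $y<0<y'$, $|y|+y'=jw$ and $2|y|y'=w$. Since $|y|y'\ge w-L$, we have $w\le2L\le\frac32$. If $j=1$, then $w=2|y|y'\le w^2/2$, so $w\ge2$, a contradiction. If $j\ge2$, then
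\[
0\le(\sqrt w-|y|)(\sqrt w-y')=w\Big(\frac32-j\sqrt w\Big).
\]
So $w\le\frac9{16}<L$, contrary to \eqref{eq:block}.

\medskip\noindent{\em Step 6: the case $m<0$.}
Here $jw>2+\Delta$. Suppose first that $yy'<0$. Then $\Delta>0$ and $y<0<y'$. From $jw>\Delta=2j|y|y'\ge2j(w-L)$ we get $w<\frac32$, and then $jw>2$ gives $j>1$. By \eqref{eq:limit} and \eqref{eq:block},
\[
2j=\frac1{|y|}+\frac1{y'}\le\frac4w ,
\]
contrary to $jw>2$.

Suppose now that $yy'\ge0$, so that $\Delta\le0$. The substitution $(y,y')\mapsto(-y',-y)$ preserves \eqref{eq:block} and \eqref{eq:limit}, so we may assume $0\le y'\le y$. Then $\Delta^2\le y^2-y'^2\le L<1$, whence $jw>1$. If $w\ge1$, then $yy'\ge w-L\ge w/4$, and
\[
\tfrac12<2jyy'=y-y'\le\sqrt w-\sqrt{w-L}\le\tfrac12 ,
\]
which is absurd. If $w<1$, then $j>1$, and \eqref{eq:block} gives $y'\ge w/2>0$. So $y-y'=2jyy'\ge jwy\ge y$, which is absurd as well. This proves the first assertion.

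\medskip
For the second assertion, consider any sequence of flights with $N\to\infty$, $p\ge0$ and $ND\to0$. The first assertion gives $Nnh\to0$, so $h\to0$ and $jw\to0$. Then $\Delta\to0$ by \eqref{eq:s2}, and eventually $m=0$ by \eqref{eq:s1}. Hence $N$ divides $n$ and $w\to0$. By Lemma~\ref{lem:shallow} we get $n=N$, so the flights are eventually weak.
\end{proof}

\section{Global Hyperbolicity: Cone Fields}\label{sec:cones}

We apply the cone method \cite{woj} with the cones of \cite{bdk},
\[
\mathcal C^+=\{d\omega\,d\beta\ge0\},\qquad\mathcal C^-=\{d\omega\,d\beta\le0\},
\]
which are exchanged by $R$. As $dx=d\omega+d\beta$, a nonzero vector in $\mathcal C^+$ can be normalized by $dx=1$ and $d\beta=s\in[0,1]$. Then $dq=\rho s$. By \eqref{eq:coords} and \eqref{eq:diff}, its image satisfies
\begin{equation}\label{eq:image}
dq'=\rho'd\beta'=u,\qquad dx'=v,\qquad\rho'd\omega'=u+\rho'v,
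\end{equation}
where
\[
u=D+(1-\tau b')\rho s,\qquad v=1+\tau b-\tau\rho s .
\]

\begin{proposition}\label{prop:cones}
For every flight with $h>0$ and every $s\in[0,1]$, the numbers $u$ and $u+\rho'v$ are nonzero and have the sign of $D$, and
\begin{equation}\label{eq:expand}
|u|\ge\rho s+|D|/2 .
\end{equation}
For strong flights we also have $\rho'|v|\le C_1|u|/N$, where $C_1$ depends only on $\delta_*$.
\end{proposition}

\begin{proof}
For a strong flight, \eqref{eq:basic} and both parts of Proposition~\ref{prop:key} give
\[
\rho+\rho|\tau b'|+\rho'|v|\le2r+C\sqrt r\,nh\le C|D|/N,
\]
and all the assertions follow. A weak flight with $p>0$ is short, so $D\ge cNh>0$. Moreover $|\tau b|\le3\sqrt w<1/2$ and $\tau\rho\le C/N$, so $v>0$. Finally $\rho|\tau b'|\le CN\sqrt r\,h\le Ch\le D/2$, so $u\ge\rho s+D/2$.
\end{proof}

Thus $G$ strictly preserves $\mathcal C^+$ at {\em every} point $z$ with $z,Gz\in\inte\Sigma$. By reversibility, $G^{-1}$ strictly preserves $\mathcal C^-$.

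\begin{proof}[Proof of Theorem~\ref{thmA}]
Consider an orbit of $G$ which avoids $\partial\Sigma$, and a vector in $\mathcal C^+$ with $dq\ne0$. By \eqref{eq:expand}, each iterate multiplies $|dq|$ by at least $1+|D|/(2r)>1$. If the orbit is periodic it is therefore hyperbolic, since $G$ preserves area.

The function $\min\{1,\log(1+|D|/(2r))\}$ is positive almost everywhere, so the limit of its Birkhoff averages under $G$ is positive almost everywhere. The return time $n+1$ is integrable by Kac's lemma, so its averages have a finite limit. Hence $T$ has a positive exponent almost everywhere on $M_\inn$, and therefore on $M\setminus M_w$. The other exponent is its opposite. The entropy formula completes the proof.
\end{proof}

\section{Growth of Unstable Arcs}\label{sec:growth}

Images of curves under $\Phi$ have corners, so we do not ask our curves to be smooth.

\begin{definition}
An {\em unstable arc} is a nondegenerate compact arc $V\subset\Sigma$ along which $\beta$ strictly increases and $\omega$ does not decrease. A {\em stable arc} is the image of an unstable arc under $R$. The {\em height} $|V|$ is the variation of $q$ along $V$. We call an unstable arc
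\begin{itemize}
\item {\em full} if $|V|=2r$;
\item {\em straight} if $x^-$ is a $(C_1/N)$-Lipschitz function of $\beta$ along it;
\item {\em wide} if the range of $x$ along it contains $[\frac\pi2-\frac1{20},\frac\pi2+\frac1{20}]$ modulo $2\pi$.
\end{itemize}
A {\em descendant} of $V$ is an unstable arc of the form $\Phi^t(V')$, where $t\ge0$ and $V'$ is a subarc of $V$.
\end{definition}

A descendant of a descendant is again a descendant. The goal of this section is the following.

\begin{proposition}\label{prop:wide}
Every unstable arc has a wide descendant.
\end{proposition}

We parametrize an unstable arc $V$ by $x$, lifted to $\mathbb R$. Then $\beta$ is a Lipschitz function of $x$ with derivative $s\in[0,1]$ almost everywhere. Only the endpoints of $V$ can lie on $\partial\Sigma$. For each fixed $n$, the function $q\circ F^n$ is Lipschitz on $V$ with derivative $u$. By Proposition~\ref{prop:cones} and continuity, it is strictly monotone near every point with $n(z)=n$ and $h>0$.

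A {\em piece} of $V$ is a nondegenerate connected component $P$ of a set $\{z\in V:n(z)=n\}$. Its {\em image} is $P^+=\Phi^n(\overline P)$. Integrating \eqref{eq:image} and \eqref{eq:expand}, we see that $P^+$ is an unstable arc, that $G$ preserves or reverses the orientation of $P$ according to the sign of $D$, and that
\begin{equation}\label{eq:piece}
|P^+|\ge|P|+\frac12\int_P|D|\,dx .
\end{equation}
If all the flights from $P$ are strong, then $P^+$ is straight.

\begin{lemma}\label{lem:pieces}
Let $V$ be an unstable arc.
\begin{enumerate}
\item If no piece of $V$ has a full image, then each set $\{z\in V:n(z)=n\}$ has at most two components.
\item For each $t\ge0$ the set $Z_t(V)=V\cap\bigcup_{l=0}^t\Phi^{-l}(\partial\Sigma)$ is closed and countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume by induction that $V_n=\{z\in V:n(z)\ge n\}$ is connected. The set $\{n(z)=n\}=V_n\cap F^{-n}\Sigma$ is closed in $V_n$. Suppose that one of its components reaches neither end of $V_n$. Then $q\circ F^n$ is strictly monotone on a neighborhood of this component and has modulus $r$ at its endpoints. So the component is a piece with a full image, which is excluded. Hence there are at most two components, and $V_{n+1}$ is connected. This proves item~1.

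The set $Z_t(V)$ is closed because $\Phi$ is continuous, and $Z_0(V)$ has at most two points. By local strict monotonicity, only countably many $z\in V$ have $Gz\in\partial\Sigma$. The other interior points of $V$ are covered by countably many subarcs $V'$ of pieces. Item~2 follows by induction on $t$, applied to the unstable arcs $\Phi^n(V')$ with $n\le t$.
\end{proof}

The next lemma is a one-step expansion estimate, of the kind used for dispersing billiards \cite[Chapter~5]{cm}. Put $\lambda=N^{1/10}$.

\begin{lemma}\label{lem:deep}
If an unstable arc $V$ lies in $\{w\ge w_0/4\}$, then it has a piece whose image is straight and either is full or has height at least $\lambda|V|$.
\end{lemma}

\begin{proof}
All flights with $w\ge w_0/4$ are strong and have $h\ge cN^{-2}$. Let $\sigma_n$ be the supremum of $\rho/|D|$ over those with $n(z)=n$, and let $\sigma_n=0$ if there are none. We claim that
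\begin{equation}\label{eq:sum}
\sum_n\sigma_n\le CN^{-1/8}.
\end{equation}
We may assume $p\ge0$. We divide the flights into three classes.

First let $n\ge N^{5/4}$. By the pigeonhole principle there is $0<l<n$ such that $F^l$ moves $x$ by at most $2\pi/n$. Since $F^lz\notin\Sigma$,
\[
r-|q|\le|q(F^lz)-q|\le C(|b|/n+1/n^2)\le C\sqrt h/n .
\]
Using $\rho^2\le2r(r-|q|)$ and $|D|\ge c\,nh$, we get
\[
\rho/|D|\le CN^{-1}h^{-3/4}n^{-3/2}\le CN^{1/2}n^{-3/2}.
\]
This class contributes at most $CN^{-1/8}$ to the sum.

Next let $n<N^{5/4}$ and $h\ge N^{-7/4}$. Then $\rho/|D|\le Cr/(nh)\le CN^{-1/4}/n$. This class contributes at most $CN^{-1/4}\log N$.

Finally let $n<N^{5/4}$ and $h<N^{-7/4}$. By \eqref{eq:m}, $|m|\le CN(\sqrt h+nh)\le CN^{1/2}$. Since $m$ determines $n$ modulo $N$, at most $CN^{3/4}$ values of $n$ occur. For each of them $\rho/|D|\le CrN\le C/N$. This class contributes at most $CN^{-1/4}$, and \eqref{eq:sum} follows.

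By \eqref{eq:piece}, a piece with $n(z)=n$ satisfies $|P|\le\int_P\rho\,dx\le2\sigma_n|P^+|$. If no image is full, Lemma~\ref{lem:pieces} gives
\[
|V|=\sum_P|P|\le4\sum_n\sigma_n\cdot\sup_P|P^+|\le CN^{-1/8}\sup_P|P^+| ,
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:full}
A full straight arc has a wide descendant. It is itself wide if $\dist(x^-,\frac\pi2+2\pi\mathbb Z)\ge\frac1{10}$ at one of its points.
\end{lemma}

\begin{proof}
Along such an arc $x^-=\bar x+O(1/N)$, where $\bar x$ is the value at any chosen point, and $\Theta$ runs over $[0,2\pi]$. So $x$ covers the whole circle except for an $O(1/N)$-neighborhood of $\bar x$. This gives the second assertion.

If $\bar x$ is within $\frac1{10}$ of $\frac\pi2$, take the subarc on which $x\in[\frac\pi6,\frac\pi3]$ modulo $2\pi$. There $h\ge c$. Also $\beta$ varies by at least $\pi/18$, so the height is at least $cr$. As $\lambda cr>2r$, Lemma~\ref{lem:deep} gives a piece with a full straight image. Since $p$ is conserved during a flight, $\cos x^-\ge\frac12-2r/\delta$ on this image. So it is wide.
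\end{proof}

It remains to treat arcs near the two points with $h=0$. There the expansion is arbitrarily weak, and an arc can be cut arbitrarily many times before it leaves. The fragments stay joined under $\Phi$, however, and the resonance makes their orientations agree.

\begin{lemma}\label{lem:corner}
An unstable arc $V\subset\{w<w_0/2\}$ has a descendant $V^*\subset\{w\ge w_0/2\}$ such that either $|V^*|\ge|V|$, or $w$ takes both values $w_0/2$ and $w_0$ on $V^*$.
\end{lemma}

\begin{proof}
We may assume $p>0$ on $V$. We follow each orbit until $w$ first reaches or exceeds $w_0$. At every collision involved, \eqref{eq:window} gives $g/r\le2w_0/L\le1/30$, so $0\le\Theta<1$. Thus $x^-$, $\omega$ and $x$ can be taken in $(-\frac\pi2,\frac\pi2)$, and $p$ stays positive. By \eqref{eq:depth}, such a collision changes the depth by
\begin{equation}\label{eq:jump}
\delta(\cos x^--\cos x)=-2\delta\sin\omega\,\sin(\Theta/2).
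\end{equation}
We call the collision {\em receding} if $\omega<0$.

\medskip\noindent{\em Step 1: receding collisions.}
Let $z$ be receding with $w<w_0$. Then $x<-\Theta/2\le0$, so $h>0$ and the flight is short by Lemma~\ref{lem:shallow}. Also $g=r(1-\cos\frac\Theta2)\le rx^2/2$. Hence $h\le(\delta+r)x^2/2$, that is, $w\le K^2x^2$. It follows that $Kf\le2w\le K|x|/5$, and so $x<x'\le4x/5<0$. Therefore $Gz$ is receding, and
\[
g(Gz)-g(z)=\delta(\cos x'-\cos x)\ge cf|x|\ge cNh^{3/2}.
\]
So from a receding collision onward all flights are short, $h$ does not decrease, and $g$ grows by at least a fixed amount at each step. In particular $w$ reaches $w_0$ in finite time. A long flight has $x'<0$ and so ends in a receding collision. Hence {\em an orbit makes at most one long flight before $w$ reaches $w_0$}.

\medskip\noindent{\em Step 2: some orbit from $V$ reaches $w\ge w_0$.}
Otherwise no long flight ever occurs, by Step~1. Then $n=N$ on every $G^l(V)$, so each of these sets is an unstable arc with a single piece. We have $D\ge cNg$ and $r\,dx\ge|dg|$ on them. So \eqref{eq:piece} gives $|G^{l+1}V|\ge|G^lV|+cN|V|^2/r$ for all $l$. This is impossible, since heights are at most $2r$.

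\medskip\noindent{\em Step 3: choice of $V^*$.}
Let $t\ge1$ be the least integer such that the arc $\Phi^t(V)$ has a point $z^*$ with $w\ge w_0$. The depth has just changed at $z^*$, so $z^*\in\Sigma$. Let $V^*$ be the component of $z^*$ in $\Phi^t(V)\cap\Sigma\cap\{w\ge w_0/2\}$.

Along the orbit leading from $V$ to any point of $V^*$, the depth has strictly increased at some collision. By \eqref{eq:jump} that collision is receding and has $g>0$. By Step~1, $g$ stays positive afterwards. Thus $0<g\le r/30$ on $V^*$, and $V^*\subset\inte\Sigma$. Consequently $V^*$ is a nondegenerate arc, and either $V^*=\Phi^t(V)$, or $w=w_0/2$ at an endpoint of $V^*$.

\medskip\noindent{\em Step 4: $V^*$ is unstable.}
Let $V'=\Phi^{-t}(V^*)$. The orbit of a point of $V'$ up to time $t$ is a succession of flights with $w<w_0$, whose numbers $n$ add up to $t$. At most one of them is long. A long flight has $n\not\equiv0\pmod N$, and the others have $n=N$. So the number of long flights is $0$ if $N$ divides $t$ and $1$ otherwise, {\em for every point of $V'$}. Put $\eta=1$ in the first case and $\eta=-1$ in the second.

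Near a point outside $Z_t(V')$, the map $\Phi^t$ is a composition of smooth branches of $G$. Short flights preserve the orientation of unstable arcs, long flights reverse it, and no flight decreases heights. So the functions
\[
\eta\,q\circ\Phi^t-q\qquad\text{and}\qquad\eta\,\omega\circ\Phi^t
\]
are locally nondecreasing on $V'\setminus Z_t(V')$. They are continuous and $Z_t(V')$ is countable, so they are nondecreasing on all of $V'$. Therefore $V^*$ is an unstable arc and $|V^*|\ge|V'|$. Together with Step~3 this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
Suppose that the family $\mathcal D$ of descendants of some unstable arc contains no wide arc. By Lemma~\ref{lem:full} it contains no full straight arc. Let $H\in(0,2r]$ be the supremum of the heights in $\mathcal D$. We make three observations.

\medskip\noindent(a) {\em If $V\in\mathcal D$ lies in $\{w\ge w_0/4\}$, then $|V|\le H/\lambda$.} This follows from Lemma~\ref{lem:deep}.

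\medskip\noindent(b) {\em $H\le Cr/\lambda$.} An arc in $\mathcal D$ is not wide, so $x$ varies by less than $3\pi$ along it. Cut it at the points where $\dist(x,\pi\mathbb Z)=1/K$. This gives a bounded number of subarcs. Those within $1/K$ of $\pi\mathbb Z$ have height at most $2r/K$. The others lie in $\{w\ge w_0/4\}$ by \eqref{eq:window}, so they have height at most $2r/\lambda$ by (a).

\medskip\noindent(c) {\em If $V\in\mathcal D$ lies in $\{w_0/4\le w\le w_0\}$, then $w$ oscillates by less than $w_0/4$ on $V$.} We may assume $p>0$. By Lemma~\ref{lem:shallow}, at most $C$ values of $n$ occur on $V$. All its flights are strong, so no piece has a full image, and Lemma~\ref{lem:pieces} shows that there are at most $C$ pieces. By \eqref{eq:piece}, (b) and $|D|\ge c/N$, the variation of $x$ on each piece is at most $CNH\le C/(N\lambda)$. So $y$ oscillates by at most $C/\lambda$ on $V$. By (b), the same holds for $w-y^2=Lg/(2r)$, and (c) follows.

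\medskip
Now take $V\in\mathcal D$ with $|V|>H/2$. By (a) it has a point with $w<w_0/4$. By (c), applied to its subarcs, it lies in $\{w<w_0/2\}$. Consider the arc $V^*\in\mathcal D$ given by Lemma~\ref{lem:corner}. The first alternative of that lemma contradicts (a), and the second contradicts (c) for a subarc of $V^*$.
\end{proof}

\section{Homoclinic Points, Ergodicity and Horseshoes}\label{sec:erg}

We will connect every unstable arc to a single periodic orbit. Deducing ergodicity from such connections is the idea of the criterion of Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{rhrhtu}.

The point $z_0$ with $(x,p)=(\frac\pi2,0)$ is fixed by $G$ and has $n=1$. It corresponds to a trajectory of period two along the line of centers, and it is hyperbolic by Theorem~\ref{thmA}. Let $W^s(z_0)$ be the set of points of $\Sigma$ whose forward $G$-orbit avoids $\partial\Sigma$ and converges to $z_0$. Define $W^u(z_0)$ in the same way with backward orbits. These sets are unions of smooth curves, tangent to the interior of $\mathcal C^-$ and of $\mathcal C^+$ respectively. In particular all their intersections are transverse. As $Rz_0=z_0$, they are exchanged by $R$.

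\begin{lemma}\label{lem:homoclinic}
Every wide arc has an interior point in $W^s(z_0)$. Moreover, $z_0$ has a transverse homoclinic orbit in which one flight has $n=2$ and all the others have $n=1$.
\end{lemma}

\begin{proof}
Let $U\subset W^u(z_0)$ be a short unstable arc with an endpoint at $z_0$, and let $P$ be its piece containing $z_0$. Either $P^+$ joins $z_0$ to $\partial\Sigma$, or $P=U$ and $P^+\subset W^u(z_0)$. In the second case $|P^+|\ge2|U|$ by \eqref{eq:piece}, and we repeat the argument with $P^+$. So the first case eventually occurs. The resulting arc and its image under $J$ form a full straight arc $\Gamma^u$ through $z_0$. Its interior lies in $W^u(z_0)$, and all the past flights of its interior points have $n=1$.

On $\Gamma^u$ we have $x^-=\frac{3\pi}2+O(1/N)$. Hence $\Gamma^s=R\Gamma^u$ joins the two components of $\partial\Sigma$ within the region $x=\frac\pi2+O(1/N)$. A wide arc must meet $\Gamma^s$ at one of its own interior points. That point is in $\inte\Sigma$, and so in $W^s(z_0)$.

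For the second assertion put $\alpha(x)=\arccos(\delta_*\cos x)$ for $x\in[0,\frac\pi2]$. The function $x+2\alpha(x)$ increases from $2\pi\vartheta<\pi$ to $\frac{3\pi}2$, so it equals $\pi$ at some $x_1\in(0,\frac\pi2)$. As $N\to\infty$, the function $q\circ F^2$ along $\Gamma^u$ converges uniformly to
\[
\delta_*\big(\cos x-\cos(x+4\alpha)\big)=2\delta_*\sin(x+2\alpha)\sin2\alpha ,
\]
which changes sign at $x_1$. Near $x_1$, the function $q\circ F$ is close to $\delta_*(1+\cos x_1)$, and so exceeds $r$. Hence $\Gamma^u$ has a piece near $x_1$ with $n=2$ and a full straight image. On this image $x^-$ is close to $x_1+4\alpha(x_1)=2\pi-x_1$, so it is wide by Lemma~\ref{lem:full}. Its intersection with $\Gamma^s$ is the required homoclinic point.
\end{proof}

\begin{proposition}\label{prop:meets}
Every unstable arc meets $W^s(z_0)$, and every stable arc meets $W^u(z_0)$.
\end{proposition}

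\begin{proof}
By reversibility it suffices to treat an unstable arc $V$. Let $U=\Phi^t(V')$ be a wide descendant, and let $E$ be the set of interior points of $U$ which lie in $W^s(z_0)$. It is nonempty by Lemma~\ref{lem:homoclinic}. We must find a point of $E$ whose orbit from $V'$ has had no tangent collision.

Let $\zeta\in E$ and let $\gamma$ be a small arc of $W^s(z_0)$ around $\zeta$. By monotonicity, $U$ passes from one side of $\gamma$ to the other at $\zeta$. Since $z_0$ has a transverse homoclinic point, the inclination lemma \cite{kh} shows that $\gamma$ is a $C^1$ limit of arcs of $W^s(z_0)$ disjoint from $\gamma$. These arcs meet $U$ at points which tend to $\zeta$. So $E$ has no isolated points, and its closure is uncountable.

By Lemma~\ref{lem:pieces}, $\Phi^t(Z_t(V'))$ is closed and countable, so it cannot contain $E$. Any $z\in V'\setminus Z_t(V')$ with $\Phi^tz\in E$ belongs to $W^s(z_0)$.
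\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA}, properties (P1)--(P3) hold for $X=M\setminus M_w$. For almost every $z\in\Sigma$, the curve $W^s_{loc}(z)$ is tangent to the interior of $\mathcal C^-$. Otherwise its image under $G$ would contain an unstable arc on which all iterates are smooth. The heights of these iterates could not decrease, contrary to (P1). Likewise $W^u_{loc}(z)$ is tangent to the interior of $\mathcal C^+$. By Proposition~\ref{prop:meets}, $W^u_{loc}(z)$ crosses $W^s(z_0)$ and $W^s_{loc}(z)$ crosses $W^u(z_0)$, both transversally.

Near $z_0$ we have $G=T^2$. By the inclination lemma, $T^tW^u_{loc}(z)$ contains smooth arcs which converge in $C^1$ to $W^u_{loc}(z_0)$ as $t\to\infty$ with a certain parity. The homoclinic orbit of Lemma~\ref{lem:homoclinic} takes an odd number of iterates of $T$ to go from $W^u_{loc}(z_0)$ to $W^s_{loc}(z_0)$. Following it once, and applying the inclination lemma again, we obtain the same convergence for the other parity. For almost every $\tilde z\in\Sigma$, some backward iterate of $W^s_{loc}(\tilde z)$ crosses $W^u_{loc}(z_0)$ transversally. Therefore, for almost all $z$ and $\tilde z$ in $\Sigma$,
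\begin{equation}\label{eq:cross}
T^tW^u_{loc}(z)\ \text{ crosses }\ W^s_{loc}(\tilde z)\ \text{ transversally for all large }t,
\end{equation}
at a point where $T^{-t}$ is a local diffeomorphism.

We conclude with Hopf's argument. Let $X_1$ and $X_2$ be two of the sets in (P3), possibly equal, which meet $\Sigma$ in positive measure, and let $e$ be a common period. Call a point {\em generic} for a set in either of their cycles if its forward $T^e$-averages of continuous functions equal the space averages over that set. Almost every point of such a set is generic for it. By (P2) we can fix $z\in X_1\cap\Sigma$ such that \eqref{eq:cross} holds and, for almost every $\zeta\in W^u_{loc}(z)$ and all $t\ge0$, the point $T^t\zeta$ is generic for $T^tX_1$.

For each large $t$, the crossing in \eqref{eq:cross} occurs for a set of positive measure of points $\tilde z$ which are generic for $X_2$. The crossing points are also generic for $X_2$, by (P1). They lie on countably many smooth arcs of $T^tW^u_{loc}(z)$, and by (P2) they are not confined to a set of zero length. So one of them is generic for $T^tX_1$ as well. Hence $T^tX_1=X_2$ for all large $t$, which implies $X_1=X_2=TX_1$.

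Every set in (P3) has an iterate which meets $\Sigma$ in positive measure. So there is only one such set, and $T$ is Bernoulli on $M\setminus M_w$. The first return map $G$ of this ergodic map is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $(\delta,r)\in\mathcal I$. Any nonempty open subset of $M_\inn$ contains a stable arc. By Proposition~\ref{prop:meets} it contains a point of $W^u(z_0)$, and so an unstable arc lying in $W^u(z_0)$. By the same proposition this arc meets $W^s(z_0)$. Thus the transverse homoclinic points of $z_0$ are dense in $M_\inn$.

Given $\epsilon>0$, choose a finite set of them which is $\epsilon/2$-dense in the coordinates $(\omega,\beta)$. Their orbits, together with $z_0$, form a compact invariant set near which $G$ is a diffeomorphism. By the Birkhoff--Smale construction \cite{kh}, this set is contained in a horseshoe. This proves the first assertion.

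For the second, apply the construction with $\epsilon=\epsilon(\delta,r)$. The flights in the horseshoe have bounded $n$ and stay away from tangencies, so near it $G$ depends smoothly on the parameters. The horseshoe therefore has a hyperbolic continuation, which is $\epsilon(\tilde\delta,\tilde r)$-dense for all $(\tilde\delta,\tilde r)$ in an open neighborhood of $(\delta,r)$. The union of these neighborhoods is the required set $\Omega_1$.
\end{proof}

\end{document}
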